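\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem*{theo*}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exa}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde{w}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Milnor invariants of surface-links via central extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Audoux, Meilhan and Yasuhara extended Milnor invariants to surface-links in the $4$--ball. They proved that these are concordance invariants, and link-homotopy invariants when no index is repeated. We give a short proof of their theorem, which uses neither moves on diagrams nor Stallings' theorem. A lifting lemma for central extensions shows that the invariants are well defined in every dimension. Both invariance statements follow, since a concordance, or the track of a link-homotopy, is then seen to have the same invariants as each of its ends.
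\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Milnor invariants of a link in the $3$--sphere are read from its longitudes, once these are written as words in the meridians modulo a term of the lower central series. The theory rests on three facts. The result does not depend on the choices made along the way \cite{Milnor2}, it is a concordance invariant \cite{Stallings,Casson}, and it is a link-homotopy invariant when the indices are distinct \cite{Milnor1,Milnor2}. Traditionally, each of these facts has its own proof.

Audoux, Meilhan and Yasuhara \cite{AMY} carried this theory over to surfaces in the $4$--ball, of any genus and possibly with boundary. Closed curves on the surface give their \emph{loop-invariants} $\nu(Ii)$, and paths between boundary components give their \emph{arc-invariants} $\nu^\p(I;ij)$. The purpose of this note is to give a simpler proof of their main result \cite[Cor.~3.21 and~4.12]{AMY}.

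\begin{theo*}
The loop- and arc-invariants of a surface-link are independent of the choices made in their definition, and are preserved by concordance. When the sequence $Ii$ has no repeated index, they are defined for all surface-link maps and are preserved by link-homotopy.
\end{theo*}

The proof in \cite{AMY} goes through a combinatorial model for surfaces, called cut-diagrams. A presentation of the nilpotent quotients is obtained from Chen's rewriting homomorphisms, and Milnor's congruences are used to control the choices. Concordance invariance then comes from Stallings' theorem. Link-homotopy invariance requires a second presentation theorem, and an analysis of the Roseman moves and their singular versions.

The argument given here has three steps.
\begin{itemize}
\item For a generic codimension two map to a ball, the second homology of the complement is generated by tori, each of which contains a meridian. Hence a representation of the group lifts through a central extension as soon as meridians and longitudes have commuting lifts (Lemma~\ref{lem:lift}).
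\item Repeated lifting gives, for each sequence of indices, a representation of the group in a finite rank quotient of the Magnus algebra. The invariants are top degree coefficients of this representation, and their independence of the choices is read off directly (Proposition~\ref{prop:indep}).
\item These two steps are insensitive to dimension, so they apply to a concordance and to the track of a link-homotopy. Any words that compute the invariants of one end also compute those of this $3$--dimensional object. The two ends therefore have the same invariants (Theorem~\ref{th:inv}).
\end{itemize}
The only outside tools are general position, the Thom isomorphism, universal coefficients and the cohomology class of a central extension. From \cite{AMY} we take only the definitions.

Several ideas used below are known. The role of tori in the second homology of surface complements is classical, see \cite{Litherland,BMS}, and \cite{FT} for immersed surfaces. Climbing the lower central series under the control of $H_2$ is the method of Stallings and Dwyer \cite{Stallings,Dwyer}. Krushkal used Dwyer's theorem to present nilpotent quotients in terms of $H_1$ and $H_2$, see \cite{Krushkal1} and \cite[Lem.~2.1]{Krushkal2}; Theorem~\ref{th:CM} is a statement of this kind, for which we give a direct proof. Unipotent representations and central extensions were applied to Milnor invariants of classical links by Kodani and Nosaka \cite{KN}, and our quotient of the Magnus algebra is a variant of Milnor's ideal $D_i$ \cite{Milnor2}. The idea of replacing Stallings' theorem with a Chen--Milnor theorem for the concordance itself is due to Audoux, Meilhan and Yasuhara, see \cite{AMY2} for the case of links. Their diagrammatic invariants also exist in higher dimensions \cite[Ch.~5]{Yasuhara}, and a different approach to higher linking in all dimensions is developed in \cite{FGKSW}. What this note contributes is a way of combining these ideas so that one argument proves all parts of the theorem.

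\medskip
Section~\ref{sec:periph} sets up meridians and longitudes, and states the Chen--Milnor theorem. Section~\ref{sec:milnor} defines the invariants and derives the main theorem. Section~\ref{sec:proof} proves the Chen--Milnor theorem. It ends with a complement, not needed for the main theorem, which gives a short proof of the presentation \cite[Thm.~2.23]{AMY} for abstract cut-diagrams.

\subsection*{Definitions and Conventions}
Manifolds are smooth and oriented, and may have corners. Throughout, $M=M_1\sqcup\dots\sqcup M_n$ is a compact $d$--manifold with connected components $M_j$, and $B$ is a ball of dimension $d+2$. Only the cases $d=2,3$ are needed.

A \emph{link map} is a continuous map $f\colon(M,\p M)\to(B,\p B)$ such that the sets $f(M_j)$ are pairwise disjoint. When $f$ is smooth, we require that $f^{-1}(\p B)=\p M$ and that $f$ is transverse to $\p B$. A \emph{surface-link map} is a link map of a surface $\Sigma$ which smoothly embeds $\p\Sigma$. It is a \emph{surface-link} if it is a smooth embedding. Surface-link maps are considered up to diffeomorphisms of $\Sigma$ that preserve the orientation, each component and each boundary component.

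A \emph{concordance} between surface-links $f_0$ and $f_1$ is an embedding $\Sigma\times[0,1]\to B^4\times[0,1]$ which restricts to $f_\e$ in $B^4\times\{\e\}$ for $\e=0,1$, and whose image meets $S^3\times[0,1]$ in $f_0(\p\Sigma)\times[0,1]$. A \emph{link-homotopy} is a homotopy through surface-link maps which fixes the boundary (see Remark~\ref{rem:boundary}).

We also use the following conventions:
\begin{itemize}
\item $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and the lower central series of a group $G$ is $G_1=G$, $G_{r+1}=[G,G_r]$;
\item $F$ is the free group of rank $n$, and $\omega(h)$ is the value of a word $\omega\in F$ on a tuple $h=(h_1,\dots,h_n)$ of elements of a group;
\item sequences have entries in $\{1,\dots,n\}$, and the terms of a subsequence need not be consecutive;
\item homotopies of paths fix the endpoints, and $\gcd\emptyset=0$.
\end{itemize}

\section{Peripheral systems of link maps}\label{sec:periph}

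\subsection{Generic link maps}\label{sec:generic}

Let $f\colon M\to B$ be a smooth link map. Its \emph{singular set} $D\subset M$ consists of the points where $f$ is not an immersion, and of those that share their image with another point. This set is compact. We call $f$ \emph{generic} if $D$ is covered by countably many smooth images of manifolds of dimension at most $d-2$. Embeddings are generic, and so are immersed surfaces with finitely many double points.

We use the following standard form of general position, which follows from multijet transversality \cite[Ch.~II, \S4]{GG}: \emph{a link map which is generic on the boundary becomes generic after an arbitrarily small homotopy relative to the boundary}. Indeed, double points occur in dimension $2d-(d+2)=d-2$, and the differential drops rank in dimension $d-3$. A small enough homotopy keeps the components disjoint.

From now on $f$ is generic. Set
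\[
M^\circ=M\setminus D,\qquad B^\circ=B\setminus f(D),\qquad Y=B\setminus f(M),\qquad G=\pi_1(Y,*).
\]
Paths in $M$ can be pushed off $D$, which has codimension at least $2$. So $M_j^\circ=M_j\setminus D$ is connected, and $\pi_1(M_j^\circ)\to\pi_1(M_j)$ is onto. Likewise, disks of dimension at most $3$ in $B$ can be pushed off $f(D)$, which has codimension at least $4$. So $B^\circ$ is $2$--connected.

The map $f$ embeds $M^\circ$ as a closed subset of $B^\circ$, with complement $Y$. The boundary of a tubular neighborhood consists of oriented circle bundles $T_j\to M_j^\circ$, with $T_j\subset Y$, which we call the \emph{tubes}.

\begin{lem}\label{lem:homology}
The group $H_1(Y)$ is free abelian, with a basis given by one fiber of each tube. The group $H_2(Y)$ is generated by the tori swept out by the fibers over loops in $M^\circ$.
\end{lem}

\begin{proof}
By excision and the Thom isomorphism, $H_{r+1}(B^\circ,Y)\cong H_{r-1}(M^\circ)$. The connecting map to $H_r(Y)$ takes a cycle of $M^\circ$ to its preimage in the tubes. Since $H_1(B^\circ)=H_2(B^\circ)=0$, this map is bijective for $r=1$ and surjective for $r=2$.
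\end{proof}

We denote by $\lk_j\colon G\to H_1(Y)\to\Z$ the $j$-th coordinate in this basis.

\subsection{Meridians and longitudes}\label{sec:long}

A \emph{whisker} is a path in $Y$ from $*$ to a point of a tube, and its \emph{foot} is the projection of this point to $M^\circ$. For each $j$, choose a whisker $a_j$ ending on $T_j$, with foot $p_j$. It determines a homomorphism $\pi_1(T_j)\to G$, whose image we denote by $P_j$. The image $x_j$ of the fiber is the $j$-th \emph{meridian}, and it is central in $P_j$. We write $x=(x_1,\dots,x_n)$. The meridians generate $G/G_2$, hence they generate $G/G_q$ for every $q$ \cite[Lem.~5.9]{MKS}.

Let $b$ be a whisker ending on $T_j$, and let $\gamma$ be a path in $M_j^\circ$ from $p_j$ to the foot of $b$. The lifts of $\gamma$ to $T_j$ which join the ends of $a_j$ and $b$ differ, up to homotopy, by powers of the fiber. Exactly one of these homotopy classes $\widehat\gamma$ satisfies $\lk_j(a_j\widehat\gamma b^{-1})=0$, and the \emph{longitude} of $\gamma$ is
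\[
\lambda(\gamma)=[a_j\,\widehat\gamma\,b^{-1}]\in G .
\]
For a loop $\gamma$ we take $b=a_j$, and speak of a \emph{loop-longitude}. The following properties are immediate:
\begin{itemize}
\item $\lambda(\gamma)$ depends only on the homotopy class of $\gamma$ in $M_j^\circ$, and $\lambda(\tau\gamma)=\lambda(\tau)\lambda(\gamma)$ for every loop $\tau$ at $p_j$;
\item $P_j$ is generated by $x_j$ and the $j$-th loop-longitudes;
\item changing the whisker $a_j$ conjugates $x_j$ and the $j$-th loop-longitudes, where the loops are transported along a path to the new foot.
\end{itemize}

We treat the two halves of the main theorem together. Fix an integer $q\ge2$, and one of the following two settings.
\begin{itemize}
\item In the \emph{embedded setting}, $f$ is an embedding, all sequences are called \emph{admissible}, and $K_j=G_q$ for every $j$.
\item In the \emph{reduced setting}, $f$ is any generic link map, a sequence is \emph{admissible} if it has no repeated index, and $K_j$ is the normal subgroup generated by $G_q$, by $x_j$, and by all the commutators $[x_l,x_l^g]$ with $1\le l\le n$ and $g\in G$.
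\end{itemize}
In both cases, $K_j$ does not depend on the whiskers.

\begin{lem}\label{lem:homotopy}
Modulo $K_j$, the longitude $\lambda(\gamma)$ depends only on the homotopy class of $\gamma$ in $M_j$.
\end{lem}

\begin{proof}
In the embedded setting, $M_j^\circ=M_j$. In the reduced setting, let $Y_j=Y\cup f(M_j)$ be the complement of the other components. In $Y_j$ the path $\widehat\gamma$ slides onto $f\circ\gamma$, so the image of $\lambda(\gamma)$ in $\pi_1(Y_j)$ depends only on the class of $\gamma$ in $M_j$. Moreover, a disk in $Y_j$ bounded by a loop of $Y$ can be made disjoint from $f(D)$ and transverse to $f(M_j^\circ)$. Hence the kernel of $G\to\pi_1(Y_j)$ is normally generated by $x_j$, and lies in $K_j$.
\end{proof}

\subsection{A Chen--Milnor theorem}

\begin{defi}\label{def:words}
A \emph{word system} of depth $q$ for $f$ consists, for each $j$, of a whisker $a_j$, of finitely many loops $\gamma_{js}$ in $M_j^\circ$ which generate $\pi_1(M_j,p_j)$, and of words $\omega_{js}\in F$ such that
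\[
\omega_{js}(x)\equiv\lambda(\gamma_{js})\pmod{K_j}.
\]
\end{defi}

Word systems exist for any whiskers, since the meridians generate $G/G_q$. By Lemma~\ref{lem:homotopy},
\begin{equation}\label{eq:P}
P_j\subset\big\langle\, x_j,\ \omega_{js}(x)\text{ for all }s\,\big\rangle\cdot K_j .
\end{equation}
The following result is proved in Section~\ref{sec:proof}.

\begin{theo}\label{th:CM}
Fix a word system of depth $q$. Let $H$ be a group with $H_q=1$, and let $h_1,\dots,h_n\in H$ be such that $h_j$ commutes with $\omega_{js}(h)$ for all $j,s$. In the reduced setting, assume also that each $h_j$ lies in an abelian normal subgroup of $H$. Then there is a unique homomorphism $G\to H$ which sends $x_j$ to $h_j$ for all $j$.
\end{theo}

\section{Milnor invariants of surface-links}\label{sec:milnor}

\subsection{Loop- and arc-invariants}

For $\omega\in F$ and $I=i_1\cdots i_k$, let $\mu(I;\omega)$ be the coefficient of $X_I=X_{i_1}\cdots X_{i_k}$ in the \emph{Magnus expansion} $\omega(1+X_1,\dots,1+X_n)$, a power series in noncommuting variables. We write $J\prec L$ if $J$ is a cyclic permutation of a nonempty proper subsequence of $L$. This relation is transitive, and $J$ is admissible whenever $L$ is.

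The next two definitions are those of \cite[Def.~3.2, 3.13 and~3.17]{AMY}, stated without a diagram; see Section~\ref{sec:diagrams}. Fix a word system of depth $q$. All sequences below are admissible and of length at most $q$.

\begin{defi}\label{def:loop}
Set $m(i)=0$, and $m(Ii)=\gcd_s\mu(I;\omega_{is})$ if $I$ is nonempty. For a sequence $L$, set
\[
\Delta(L)=\gcd\{m(J)\mid J\prec L\}\qquad\text{and}\qquad\nu(L)=\gcd\{\Delta(L),m(L)\}.
\]
The integers $\nu(Ii)$ are the \emph{loop-invariants}.
\end{defi}

\begin{defi}\label{def:arc}
Let $b$ be a further whisker ending on $T_i$. Choose a path $\gamma$ in $M_i^\circ$ from $p_i$ to the foot of $b$, and a word $\omega$ with $\omega(x)\equiv\lambda(\gamma)\pmod{K_i}$. For $I$ nonempty, set
\[
\nu^\p(I;b)=\mu(I;\omega)\bmod\nu(Ii).
\]
Suppose now that $M=\Sigma$ is a surface without closed components. A \emph{basing} of the link $f(\p\Sigma)$ consists of a basepoint $*\in S^3$ and of whiskers $b_{i0},b_{i1},\dots$ in $S^3$, one for each boundary component of each $\Sigma_i$. It is part of the data, and is fixed once and for all. The \emph{arc-invariants} are the classes $\nu^\p(I;ij)=\nu^\p(I;b_{ij})$, computed with the whiskers $a_l=b_{l0}$.
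\end{defi}

\subsection{Independence of the choices}

Fix an admissible sequence $Ii$, where $I$ has length $k\ge1$, and a word system of depth $q>k$. Write $\Delta=\Delta(Ii)$, and consider the ring
\[
A=(\Z/\Delta\Z)\langle X_1,\dots,X_n\rangle\,\big/\,\big(X_J\ :\ J\text{ is not a subsequence of }I\big).
\]
The monomials that we kill span an ideal, so the remaining ones form a basis of $A$. Let $U$ be the group of elements of $A$ with constant term $1$. An element of $U_r$ differs from $1$ by terms of degree at least $r$, so $U_{k+1}=1$. The elements $1+cX_I$ form a central subgroup of $U$, isomorphic to $\Z/\Delta\Z$. Let $E\colon F\to U$ be the homomorphism induced by the Magnus expansion.

\begin{lem}\label{lem:rho}
There is a unique homomorphism $\rho\colon G\to U$ with $\rho(x_j)=1+X_j$ for all $j$. It is trivial on $K_i$. Moreover, there is a homomorphism $\varphi\colon H_1(M_i)\to\Z/\Delta\Z$, whose image is generated by $m(Ii)$, such that
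\[
\rho(\lambda(\tau))=1+\varphi(\tau)X_I\qquad\text{for every loop $\tau$ in $M_i^\circ$ based at $p_i$.}
\]
\end{lem}

\begin{proof}
Apply Theorem~\ref{th:CM} with $H=U$ and $h_j=1+X_j$. To check its hypotheses, note that the terms of $X_j(E(\omega_{js})-1)$ and of $(E(\omega_{js})-1)X_j$ have the form
\[
\mu(J;\omega_{js})X_{jJ}\qquad\text{and}\qquad\mu(J;\omega_{js})X_{Jj},
\]
with $J$ nonempty. If such a monomial is nonzero in $A$, then $jJ$ or $Jj$ is a subsequence of $I$. In either case $Jj\prec Ii$, so that $\Delta$ divides $m(Jj)$, and hence $\mu(J;\omega_{js})$. Both products are therefore zero, and $1+X_j$ commutes with $E(\omega_{js})$. In the reduced setting, $I$ has no repeated index, so the ideal $(X_j)$ has square zero and $1+(X_j)$ is an abelian normal subgroup of $U$. This gives $\rho$.

Clearly $\rho$ kills $G_q$. In the reduced setting, it kills $[x_l,x_l^g]$ because $1+(X_l)$ is abelian and normal, and it kills $x_i$ because $i$ does not occur in $I$. So $\rho(K_i)=1$, and $\rho(\lambda(\gamma_{is}))=E(\omega_{is})$. If $J$ is a nonempty proper subsequence of $I$, then $Ji\prec Ii$, so $\Delta$ divides $\mu(J;\omega_{is})$. Thus
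\[
\rho(\lambda(\gamma_{is}))=1+\mu(I;\omega_{is})X_I .
\]
By Lemma~\ref{lem:homotopy}, $\rho\circ\lambda$ is a homomorphism on $\pi_1(M_i,p_i)$. This group is generated by the loops $\gamma_{is}$, and the last assertion follows.
\end{proof}

The homomorphism $\varphi$ is the \emph{Milnor map} of \cite[Def.~3.11]{AMY}. Note that $\nu(Ii)\Z$ is the preimage in $\Z$ of the image of $\varphi$.

\begin{exa}
For $Ii=12$, we have $\Delta=0$, $A=\Z[X_1]/(X_1^2)$ and $\rho(g)=1+\lk_1(g)X_1$. So $\nu(12)$ is the greatest common divisor of the linking numbers of the first component with the loops on the second one.
\end{exa}

\begin{prop}\label{prop:indep}
For every generic link map and every admissible sequence $Ii$:
\begin{enumerate}
\item $\Delta(Ii)$, $\varphi$ and $\nu(Ii)$ do not depend on the word system, nor on its depth;
\item $\nu^\p(I;b)$ depends only on the whiskers $a_1,\dots,a_n$ and $b$.
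\end{enumerate}
\end{prop}

\begin{proof}
(1) We argue by induction on the length of $Ii$; in length $1$, both $\Delta$ and $\nu$ are zero. Consider two word systems, and use primes for the second one. By transitivity of $\prec$, we have $\Delta(Ii)=\gcd\{\nu(J)\mid J\prec Ii\}$. By induction, the two systems thus give the same $\Delta$, and the same ring $A$.

Since $x'_j$ is conjugate to $x_j$, we have $\rho(x'_j)=1+u_j^{-1}X_ju_j$ for some $u_j\in U$. The substitution $X_j\mapsto u_j^{-1}X_ju_j$ sends a monomial $X_J$ to $X_J$ plus a combination of longer monomials, each containing $J$ as a subsequence. It therefore defines a ring endomorphism $\theta$ of $A$, which fixes $X_I$. The homomorphisms $\rho$ and $\theta\circ\rho'$ agree on the $x'_j$, which generate $G/G_{k+1}$, so they are equal.

Let $\tau$ be a loop in $M_i^\circ$ based at $p_i$, and transport it to a loop $\tau'$ based at $p'_i$. Then $\lambda'(\tau')$ is conjugate to $\lambda(\tau)$, and $\rho(\lambda(\tau))$ is central in $U$. Hence
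\[
1+\varphi(\tau)X_I=\rho(\lambda'(\tau'))=\theta\big(1+\varphi'(\tau')X_I\big)=1+\varphi'(\tau')X_I .
\]
So $\varphi=\varphi'$, and the two systems give the same $\nu(Ii)$.

(2) The whiskers $a_j$ determine $\rho$. Since $\rho(K_i)=1$, the class of $\mu(I;\omega)$ modulo $\Delta$ is the coefficient of $X_I$ in $\rho(\lambda(\gamma))$, whatever the word $\omega$. Any other choice of path is homotopic in $M_i^\circ$ to $\tau\gamma$ for some loop $\tau$, and
\[
\rho(\lambda(\tau\gamma))=\big(1+\varphi(\tau)X_I\big)\rho(\lambda(\gamma))=\rho(\lambda(\gamma))+\varphi(\tau)X_I .
\]
As $\varphi(\tau)$ vanishes modulo $\nu(Ii)$, the result follows.
\end{proof}

For an embedding, words chosen in the embedded setting are also valid in the reduced setting. So the two settings give the same invariants for sequences without repetition.

\subsection{Concordance and link-homotopy}

\begin{theo}\label{th:inv}
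Concordant surface-links have the same loop- and arc-invariants. Link-homotopic generic surface-link maps have the same loop- and arc-invariants for every sequence $Ii$ without repetition.
\end{theo}

\begin{proof}
Denote the two maps by $f_0$ and $f_1$. In the first case, let $W\colon\Sigma\times[0,1]\to B^4\times[0,1]$ be a concordance, and work in the embedded setting. In the second case, let $W$ be the track $(p,t)\mapsto(f_t(p),t)$ of a link-homotopy, made generic relative to the boundary, and work in the reduced setting. In both cases, $W$ is a generic link map of a $3$--manifold to a $5$--ball, so Proposition~\ref{prop:indep} applies to it.

Let $\e\in\{0,1\}$, and take the tubes of $f_\e$ to be the restrictions of those of $W$. The inclusion of complements induces a homomorphism from the group of $f_\e$ to that of $W$. It sends meridians to meridians, and so preserves $\lk_j$. It therefore sends longitudes to longitudes, and $K_j$ into $K_j$. Moreover, loops that generate $\pi_1(\Sigma_j\times\{\e\})$ also generate $\pi_1(\Sigma_j\times[0,1])$. Hence \emph{a word system for $f_\e$ is a word system for $W$, with the same words}. The loop-invariants are computed from these words alone, so Proposition~\ref{prop:indep}(1) gives
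\[
\nu_{f_0}(Ii)=\nu_W(Ii)=\nu_{f_1}(Ii).
\]

For the same reason, $\nu^\p_{f_\e}(I;ij)$ equals $\nu^\p_W(I;b_{ij}\times\{\e\})$, computed with the whiskers $b_{l0}\times\{\e\}$. Now $W$ is a product in $S^3\times[0,1]$, so the basing slides from level $0$ to level $1$ through whiskers of $W$. Identify the basepoints along $\{*\}\times[0,1]$. The slide then changes neither the meridians, nor the longitudes of loops and paths whose ends are dragged along. By Proposition~\ref{prop:indep}(2), the two values of $\nu^\p_W$ are equal.
\end{proof}

By general position, every surface-link map is link-homotopic to a generic one, whose invariants without repetition we assign to it. Theorem~\ref{th:inv} shows that these are well defined and invariant under link-homotopy. Together with Proposition~\ref{prop:indep}, this proves the theorem of the introduction.

\begin{rem}\label{rem:boundary}
The argument for loop-invariants does not use that the boundary is fixed. If the boundary link is allowed to move by an isotopy, the argument for arc-invariants still applies, provided that the basing is carried along.
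\end{rem}

\subsection{Relation to the diagrammatic definition}\label{sec:diagrams}

We now check that our numbers are those of \cite{AMY}. A \emph{cut-diagram} $\CC$ is a system of oriented curves on $\Sigma$, with over/under crossings. The curves divide $\Sigma$ into \emph{regions}, and each arc is labeled by a region. The group $G(\CC)$ is generated by the regions, with a relation $R'=R^C$ whenever one passes from $R$ to $R'$ by crossing positively an arc labeled $C$. For a transverse path $\gamma$ starting in a region $R$, let $\wt_\gamma$ be the product of the labels that it crosses, with the crossing signs as exponents. The longitude of $\gamma$ is $w_\gamma=R^{-e}\wt_\gamma$, where $e$ is the total exponent in $\wt_\gamma$ of the regions lying in the same component as $R$.

Write $B^4=B^3\times[0,1]$, and consider a generic projection of a surface-link, or of a generically immersed surface-link map, to $B^3$. The points of $\Sigma$ which lie under another sheet form a cut-diagram, each arc being labeled by the region above it. Put the basepoint on the top face. A point in a region has nothing above it, so it is the foot of a vertical whisker. The corresponding meridians define the usual Wirtinger homomorphism $G(\CC)\to G$, see \cite{CKS}.

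A path $\gamma$, pushed slightly upwards, goes under a sheet exactly when it crosses an arc of $\CC$. So $\wt_\gamma$ is sent to the class of this push-off, and $w_\gamma$ is sent to $\lambda(\gamma)$. The vertical whiskers at the boundary marked points used in \cite{AMY} lie in $\p B^4$, and form a basing.

In \cite{AMY}, the formulas of Definitions~\ref{def:loop} and~\ref{def:arc} are applied to words which represent the $w_\gamma$ modulo $G(\CC)_q$. In the singular case, they represent them modulo the commutators $[R,R^g]$ and the meridians of the component containing $\gamma$. In both cases, these words represent $\lambda(\gamma)$ modulo $K_j$. By Proposition~\ref{prop:indep}, the numbers computed from any diagram, with any choices, are therefore the invariants defined above.

\section{Central extensions and the Chen--Milnor theorem}\label{sec:proof}

\subsection{The lifting lemma}

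Let $1\to Z\to\widetilde Q\to Q\to1$ be a central extension. For a connected manifold $N$, a homomorphism $\sigma\colon\pi_1(N)\to Q$ pulls the class of the extension back to a class $o\in H^2(N;Z)$, which is natural in $N$. Recall that \emph{$\sigma$ lifts to $\widetilde Q$ if and only if $o=0$}. Indeed, central extensions of $\pi_1(N)$ by $Z$ are classified by $H^2(\pi_1(N);Z)$ \cite[Ch.~IV, \S3]{Brown}. This group injects into $H^2(N;Z)$, because a classifying space is obtained from $N$ by attaching cells of dimension at least $3$.

\begin{lem}\label{lem:lift}
Let $\sigma\colon G\to Q$ be a homomorphism, and let $h_j\in\widetilde Q$ be a lift of $\sigma(x_j)$ for each $j$. Suppose that $h_j$ commutes with the lifts of all elements of $\sigma(P_j)$. Then $\sigma$ lifts to a homomorphism $G\to\widetilde Q$ which sends $x_j$ to $h_j$ for all $j$.
\end{lem}

\begin{proof}
Let $o\in H^2(Y;Z)$ be the obstruction to lifting $\sigma$. Let $t\colon S^1\times S^1\to T_j$ be the torus swept out over a loop based at $p_j$. It sends the two generators of $\pi_1(S^1\times S^1)$ to $x_j$ and to some $y\in P_j$. By assumption, $\sigma(x_j)$ and $\sigma(y)$ have commuting lifts, so $\sigma\circ t_*$ lifts and $t^*o=0$. By Lemma~\ref{lem:homology}, $o$ thus vanishes on $H_2(Y)$. Since $H_1(Y)$ is free, $H^2(Y;Z)=\Hom(H_2(Y),Z)$. Hence $o=0$, and $\sigma$ has a lift $\widetilde\sigma$.

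Write $h_j=\widetilde\sigma(x_j)z_j$ with $z_j\in Z$. The required lift is $g\mapsto\widetilde\sigma(g)\prod_j z_j^{\lk_j(g)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:CM}}

Uniqueness holds because the meridians generate $G/G_q$. For existence, we construct homomorphisms $\rho_r\colon G\to H/H_r$ which send each $x_j$ to the class of $h_j$, for $r=1,\dots,q$. The first one is trivial, and the last one proves the theorem.

Suppose that $\rho_r$ is given, and consider the central extension $H/H_{r+1}\to H/H_r$. Let $\Gamma_j\subset H/H_r$ be the subgroup of elements whose lifts to $H/H_{r+1}$ commute with the class of $h_j$. It contains $\rho_r(x_j)$. It contains $\rho_r(\omega_{js}(x))$, which is the class of $\omega_{js}(h)$.

It also contains $\rho_r(K_j)$. In the embedded setting, this group is trivial. In the reduced setting, $\rho_r$ kills $G_q$ and all the $[x_l,x_l^g]$, so $\rho_r(K_j)$ lies in the image of the normal closure of $h_j$, and this normal closure is abelian.

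By \eqref{eq:P}, we conclude that $\rho_r(P_j)\subset\Gamma_j$ for all $j$. Lemma~\ref{lem:lift} then provides $\rho_{r+1}$.\qed

\subsection{Complement: abstract cut-diagrams}

The main theorem is now proved. We add that the same method gives the presentation \cite[Thm.~2.23]{AMY}, even for cut-diagrams that do not come from a surface in $4$--space. Such a diagram $\CC$ is required to satisfy two conditions. At a crossing, the labels of the two under-arcs are related by the relation of $G(\CC)$ associated with some arc that carries the label of the over-arc. An arc which ends inside a region is labeled by this region.

Let $x_j\in G(\CC)$ be the region containing a basepoint $p_j\in\Sigma_j$, and let $P_j$ be generated by $x_j$ and the longitudes $w_\tau$ of the loops $\tau$ at $p_j$. If a path $\gamma$ goes from $R$ to $R'$, then $R'=R^{\wt_\gamma}$. It follows that the $x_j$ generate the nilpotent quotients, that $x_j$ is central in $P_j$, and that $w_{\tau\tau'}=w_\tau w_{\tau'}$.

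Furthermore, $w_\gamma$ depends only on the homotopy class of $\gamma$. Indeed, when a generic homotopy goes through a tangency or a crossing, it inserts in $\wt_\gamma$ a word which is trivial in $G(\CC)$. When it goes over an endpoint lying in a region $R'$, it inserts $R'^{\pm1}$ after an initial path $\alpha$ from $R$ to $R'$. Since $\wt_\alpha R'=R\,\wt_\alpha$, this is cancelled by the normalization. So \eqref{eq:P} holds with $K_j=G(\CC)_q$.

\begin{cor}
Let $\CC$ be a cut-diagram. For each $j$, let $\omega_{js}\in F$ be any words which represent, modulo $G(\CC)_q$, the longitudes of a generating family of $\pi_1(\Sigma_j,p_j)$. Then
\[
G(\CC)/G(\CC)_q\cong\big\langle x_1,\dots,x_n\ \big|\ F_q\,;\ [x_j,\omega_{js}]\text{ for all }j,s\big\rangle .
\]
\end{cor}

\begin{proof}
We first prove Lemma~\ref{lem:lift} for $G(\CC)$, by the standard way of lifting colorings along a quandle covering (compare \cite{Eisermann,Darne}). Since the extension is central, $Q$ acts on $\widetilde Q$ by conjugation, and $\sigma(P_j)$ fixes $h_j$ by assumption. For a region $R$ of $\Sigma_j$, choose a path $\alpha$ from $p_j$ to $R$, and set $h_R=h_j^{\sigma(\wt_\alpha)}$. This is a lift of $\sigma(R)$. It does not depend on $\alpha$, since $\wt_{\alpha'}\wt_\alpha^{-1}\in P_j$ for any other choice $\alpha'$. Extending $\alpha$ positively across an arc labeled $C$, into a region $R'$, gives $h_{R'}=h_R^{\sigma(C)}=h_R^{h_C}$. So $R\mapsto h_R$ defines the required lift.

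The proof of Theorem~\ref{th:CM} now applies to $G(\CC)$ without change. Let $H$ be the group presented in the statement. Its relations hold in $G(\CC)/G(\CC)_q$, which gives a homomorphism $H\to G(\CC)/G(\CC)_q$. Theorem~\ref{th:CM} gives one in the other direction. Both preserve the generators $x_j$, so they are mutually inverse.
\end{proof}

\end{document}
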